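\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[Singular curves without transversality conditions]
{Deformation of singular curves on surfaces without transversality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi\colon C\to X$ be a partial normalization of a complete integral curve on a smooth complex surface. Nishinou showed that the singularities of $\varphi$ deform if $\varphi$ is semiregular and a certain polynomial system has a transversal solution. We replace both assumptions by one cohomological inequality, which they imply. We prove that a semiregular map deforms if and only if $\omega_C\otimes\varphi^*\omega_X^{-1}$ has a non-zero section, whatever its singularities are. In a wide range of cases we deform $\varphi$ all the way to an immersion. Finally, we show that no neighborhood of the curve of a fixed finite order decides whether a given cusp can be removed.
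\end{abstract}
\maketitle

\section{Introduction}
An integral plane curve can be deformed to a nodal curve of the same geometric genus, by the work of Arbarello--Cornalba \cite{AC} and Zariski \cite{Z}. Harris \cite{H} extended this to many rational surfaces, and Dedieu--Sernesi \cite{DS} obtained results for surfaces with numerically trivial canonical class. These arguments use the sign of the canonical class. On an arbitrary surface, one first has to answer more basic questions.

\begin{problem}
Let $\varphi\colon C\to X$ be a partial normalization of a curve on a surface. When does $\varphi$ deform? When can its singularities be made milder? When does it deform to an immersion?
\end{problem}

Let $p_1,\dots,p_e$ be the points where $\varphi$ is not a local embedding. As in \cite{N2}, we assume that they are smooth points of $C$. Near $p_j$ the map has the form
\[
(z,w)=(s^{a_j},\ s^{b_j}+\cdots),\qquad 2\le a_j<b_j,\quad a_j\nmid b_j .
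\]
Its ramification divisor is $Z=\sum(a_j-1)p_j$. Let $r$ be the rank of the pull back $H^0(X,\omega_X)\to H^0(C,\varphi^*\omega_X)$. The map $\varphi$ is \emph{semiregular} if this pull back is surjective.

Nishinou proved that semiregular immersions are unobstructed \cite{N1}, and treated ramified maps in \cite{N2}. The main theorem there \cite[Theorem 4 and Section 3.4]{N2} deforms the singularities at all the $p_j$. It assumes that $\varphi$ is semiregular, and that a system of polynomial equations $(\star_\eta)$ has a solution satisfying a transversality condition (T). The second assumption is then derived from two conditions at each $p_j$. One is the inequality
\[
\mathrm{(D)}\qquad h^0(\varphi^*\omega_X((a_j-1)p_j))<h^0(\varphi^*\omega_X)+a_j-1 .
\]
The other is a condition (G) on the pair $(a_j,b_j)$. For $a_j\ge3$, it was checked by computer for finitely many pairs, and it fails for $(4,6)$. A necessary and sufficient condition for $\varphi$ to deform is given when all $a_j=2$ \cite[Theorem 6]{N2}.

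Our main theorem needs neither semiregularity nor any of $(\star_\eta)$, (T) and (G). By the \emph{ramification near $p_j$} of a small deformation of $\varphi$, we mean the degree of its ramification divisor in a small disc around $p_j$.

\begin{thm}\label{thm:1}
Let $J$ be the set of indices $j$ such that
\[
\mathrm{(D')}\qquad h^0(\varphi^*\omega_X((a_j-1)p_j))<r+a_j-1 .
\]
If $J\neq\emptyset$, there is a deformation $\varphi_t$ of $\varphi$ over a disc whose ramification near $p_j$ is less than $a_j-1$ for all $t\ne0$ and all $j\in J$.
\end{thm}

In particular, the multiplicities of the branches drop at these points. For semiregular maps, $\mathrm{(D')}$ is the same as (D). The assumptions of Nishinou's main theorem imply (D) at every $p_j$ (Proposition \ref{prop:compare}), so Theorem \ref{thm:1} contains that theorem.

For semiregular maps we can answer the first question completely. Put
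\[
\M=\omega_C\otimes\varphi^*\omega_X^{-1}.
\]
The normal sheaf of $\varphi$ modulo torsion is $\bar\N_\varphi=\M(-Z)$. The \emph{leading term} of a non-trivial deformation is the first non-zero Taylor coefficient of the motion of its image (see Section \ref{subsec:V}).

\begin{thm}\label{thm:2}
Assume that $\varphi$ is semiregular.
\begin{enumerate}
\item The deformation space of $\varphi$ has pure dimension $h^0(\M)$. Thus $\varphi$ deforms if and only if $H^0(\M)\ne0$, that is, if and only if either {\rm(D)} holds at some $p_j$ or $H^0(\bar\N_\varphi)\neq0$.
\item The leading terms of deformations are exactly the non-zero sections $\sigma$ of $\M$. If $\varphi_t$ has leading term $\sigma$, its ramification near $p_j$ is at most $\operatorname{ord}_{p_j}\sigma$ for small $t\neq0$.
\end{enumerate}
\end{thm}

This gives an immersion when no $p_j$ is a base point of $\M$. One can often reach an immersion in spite of base points.

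\begin{thm}\label{thm:3}
There is a finite set $\Sigma$ of pairs of integers with the following property. Let $\varphi$ be semiregular, and let $\sigma\neq0$ be a section of $\M$ vanishing to order exactly $k_j-1$ at $p_j$. Assume one of the following.
\begin{enumerate}
\item For every $j$, we have $a_j\nmid k_j$ and $2(a_j-1)(k_j-1)\le b_j$.
\item All the triples $(a_j,b_j,k_j)$ are equal to one triple $(a,b,k)$, with $k<a$, $\gcd(a,b)=1$ and $(a,b)\notin\Sigma$.
\end{enumerate}
Then $\sigma$ is the leading term of a deformation $\varphi_t$ which is an immersion for $t\ne0$.
\end{thm}

By the Riemann--Roch theorem, (D) holds at $p_j$ if and only if a general section of $\M$ has $k_j<a_j$. Hence we have the following.

\begin{cor}
A semiregular map satisfying {\rm(D)} at every $p_j$ deforms to an immersion in each of the following cases.
\begin{enumerate}
\item We have $b_j\ge2(a_j-1)(a_j-2)$ for all $j$. This is automatic when $a_j\le3$.
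\item We have $e=1$, and $(a_1,b_1)$ is a coprime pair outside $\Sigma$.
\end{enumerate}
\end{cor}

We do not know whether (D) gives an immersion in all the remaining cases.

One would also like a necessary and sufficient condition for an individual singularity to deform, and (D) is the natural candidate. However, (D) is not necessary, and no condition on a neighborhood of fixed finite order can serve.

\begin{thm}\label{thm:4}
For every $N$ there are two smooth projective surfaces with ample canonical class, containing the same curve with one ordinary cusp, such that the $N$-th infinitesimal neighborhoods of the curve are isomorphic. Both normalization maps are semiregular, violate {\rm(D)}, and deform non-trivially. On the first surface the cusp persists in every deformation. On the second it becomes a node in every non-trivial deformation.
\end{thm}

Let us outline the proofs and their sources. We use the singular parameter $S$ of \cite{N2}, but we do not cancel obstructions order by order. Instead, we describe the deformation space by finitely many analytic equations. Theorems \ref{thm:1} and \ref{thm:2} follow by comparing two bounds for its dimension, both of a known type. The lower bound expresses the principle that holomorphic $2$-forms annihilate obstructions \cite{KS,B,BF,I,N1}. The upper bound is a form of the observation of \cite{AC} on ramified maps, and of the description of the equigeneric tangent cone by Diaz--Harris \cite{DH}; see also \cite{DS}. Our local equations have the shape of the hodograph equations for dispersionless Lax hierarchies \cite{K}.

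Theorem \ref{thm:3} requires more than a dimension count, because we have to select a good component. For (1) we use Grothendieck residues. For (2) we solve the leading equations modulo a suitable prime and lift the solution.

\subsection{Notation}
We work in the analytic category, and $X$ need not be compact. The curve $C$ is compact and integral. The map $\varphi$ is locally injective, and it is a local embedding outside the smooth points $p_1,\dots,p_e$. An immersion is a local embedding. In a deformation, $C$ varies in a flat family and $X$ is fixed. A prime denotes $d/ds$. We put $\varepsilon=h^0(\varphi^*\omega_X)-r$, so that semiregularity means $\varepsilon=0$. By Serre duality,
\begin{equation}\label{eq:chi}
h^0(\M)-\varepsilon=\chi(\M)+r .
\end{equation}

\section{Localization of the deformation problem}

\subsection{Reduction to injective maps}
Let $D$ be the curve obtained from $C$ by replacing the germ at each $p_j$ by its image. Then $\varphi$ factors through an immersion $\psi\colon D\to X$. There is a surface $X'\supset D$ with a local biholomorphism $X'\to X$ extending $\psi$. Indeed, fix distance functions and numbers $0<\eta'\ll\eta\ll1$. Take the pairs $(y,x)\in D\times X$ with $d(\psi(y),x)<\eta'$, and identify $(y,x)$ with $(y',x)$ when $d(y,y')<\eta$.

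Small deformations of $\varphi$ lift uniquely to $X'$, and $2$-forms pull back to $X'$. So we assume from now on that $D\subset X$, and that $\varphi\colon C\to D$ is the normalization of $e$ unibranch points. We keep the numbers $r$ and $\varepsilon$. We only use that there are $r$ holomorphic $2$-forms which are linearly independent in $H^0(D,\omega_X|_D)$.

Let $\N_D=\omega_D\otimes\omega_X^{-1}$ be the normal sheaf, let $T=H^0(\N_D)$, and let $\delta$ be the length of $\varphi_*\OO_C/\OO_D$. The inclusion $\varphi_*\omega_C\subset\omega_D$ has colength $\delta$. Hence
\begin{equation}\label{eq:delta}
H^0(\M)\subset T,\qquad \chi(\N_D)=\chi(\M)+\delta .
\end{equation}

\subsection{Deformations of the image}
Embed the germ $H$ of the Douady space of $X$ at $[D]$ in its tangent space $T$. We write $D_x$ for the curve given by $x\in H$. The following is a version of the semiregularity theorem; compare \cite{KS,BF}. We include a proof, since $X$ may not be compact.

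\begin{lem}\label{lem:H}
As a set germ, $H$ is defined in $T$ by $h^1(\N_D)-r$ equations.
\end{lem}
\begin{proof}
Write $R=\OO_{H,0}=\OO_{T,0}/I$, and let $\mathcal D$ be the universal curve. The cohomology of $\omega_X|_{\mathcal D}$ is computed, compatibly with base change, by a complex
\[
R^{h^1(\N_D)}\longrightarrow R^{h^0(\N_D)}
\]
whose differential vanishes at the origin. The $r$ given forms are elements of the kernel which are independent at the origin. So the cokernel $L$ has a minimal presentation with at most $l=h^1(\N_D)-r$ relations.

For an $R$-module $E$ of finite length, the universal property of $H$ and relative duality give functorial isomorphisms
\[
\operatorname{Hom}(\Omega_R,E)\cong H^0(\mathcal D,\N_{\mathcal D}\otimes E)\cong\operatorname{Hom}(L,E).
\]
Thus $\Omega_R$ and $L$ have isomorphic completions. The surjection $\Omega_T\otimes R\to\Omega_R$ is minimal, so its kernel is generated by $df_1,\dots,df_l$ for some $f_i\in I$. Subtracting combinations of the $f_i$ from generators of $I$, we can write
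\[
I=(f_1,\dots,f_l,g_1,\dots,g_m),\qquad dg_i\in I\Omega_T .
\]
Restrict to an arc through $0$ on which all $f_i$ vanish. If some $g_i$ is non-zero there, take one of least order. Its derivative has smaller order, which contradicts $dg_i\in I\Omega_T$. So the arc lies in $H$, and the $f_i$ define $H$ as a set.
\end{proof}

\subsection{Local equations at a singular point}
Fix $p_j$ and omit the index $j$. Write $\varphi(s)=(s^a,w_0(s))$. Let $\Gamma$ be the semigroup of the orders of functions on the branch. The positive integers outside $\Gamma$ are its \emph{gaps}. The total number of gaps at all the $p_j$ is $\delta$.

For $0\le i<a$, let $v_i$ be the least element of $\Gamma$ congruent to $i$ modulo $a$. Choose a polynomial $h_i$ with $h_i(S^a,w_0(S))=S^{v_i}(1+O(S))$. Take $r_0>0$ so small that
\begin{equation}\label{eq:small}
|S^{-v_i}h_i(S^a,w_0(S))-1|<\frac1{4a}\quad\text{for }|S|=r_0 .
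\end{equation}
We also require that, in a bidisc over $|z|<(3r_0)^a$, the curve $D$ is defined by a Weierstrass polynomial of degree $a$ in $w$ with simple roots for $z\neq0$.

After slightly shrinking the bidisc, the universal curve is defined there by a monic polynomial $f_x(z,w)$ in $w$. Extend its coefficients holomorphically to small $x\in T$. For $r_0/2\le|S|\le2r_0$, let $w(S,x)$ be the root of $f_x(S^a,w)$ near $w_0(S)$. All the roots are then $w(\zeta S,x)$, with $\zeta^a=1$. Their symmetric functions are holomorphic in $z=S^a$ on a disc. So, for every polynomial $h$,
\begin{equation}\label{eq:trace}
\oint_{|S|=r_0}h(z,w(S,x))\,dz=0 .
\end{equation}
In particular, we can write
\[
w\,dz=d\Psi,\qquad \Psi=\sum_{m\ne0}t_m(x)S^m .
\]
Here $t_m(0)=0$ for $m<a+b$, and $t_{a+b}(0)=a/(a+b)$.

For small $c=(c_2,\dots,c_a)$, put
\[
P(s)=s^a+c_2s^{a-2}+\dots+c_a,\qquad S=P^{1/a}=s+O(1/s).
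\]
Let $\gamma$ be the contour $|S|=r_0$ in the $s$-plane. A holomorphic function $g$ near $\gamma$ splits as $g_++g_-$, where $g_+$ is holomorphic inside $\gamma$, and $g_-$ is holomorphic outside and vanishes at infinity. For $m>0$, write
\[
R_m=(S^m)_+,\qquad (S^m)_-=\sum_{n>0}F_{m,n}(c)S^{-n}.
\]
Give $s$ weight $1$ and $c_i$ weight $i$. Then $R_m$ and $F_{m,n}$ are homogeneous polynomials of weights $m$ and $m+n$, with coefficients in $\mathbb Z[1/a]$. We have
\[
\Psi_+=\sum_{m>0}t_mR_m,\qquad
\Psi_-=\sum_{n>0}A_nS^{-n},\qquad A_n=t_{-n}+\sum_{m>0}t_mF_{m,n}.
\]
Divide by $P'$:
\begin{equation}\label{eq:div}
\Psi_+'=QP'+G .
\end{equation}
Here $Q$ is holomorphic on and inside $\gamma$, and $G$ is a polynomial in $s$ of degree at most $a-2$. Both are holomorphic in $(x,c)$. At the origin, $Q=w_0$ and $G=0$. We write $|G|$ for the norm of the vector of coefficients of $G$.

\begin{lem}\label{lem:local}
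There is a constant $K$ such that, for small $(x,c)$,
\[
\|w-Q\|_{L^2(\gamma)}\le K\Big(|G|+\sum_{n\text{ a gap}}|A_n|\Big).
\]
Hence $w(S,x)$ extends holomorphically in $s$ to the inside of $\gamma$ if and only if $G=0$ and $A_n=0$ for all gaps $n$. The extension is $Q$.
\end{lem}
\begin{proof}
Write $(w-Q)\,dz=g\,dS/S$ on $\gamma$. By \eqref{eq:div},
\begin{equation}\label{eq:g}
g=SG\frac{ds}{dS}-\sum_{n>0}nA_nS^{-n}.
\end{equation}
Choose polynomials $H_i$ with $\partial H_i/\partial w=h_i$. The divided difference
\[
\frac{H_i(z,w)-H_i(z,Q)}{w-Q}
\]
is a polynomial in $z,w,Q$. It equals $h_i(S^a,w_0(S))$ when $(x,c)=0$. By \eqref{eq:small}, for small $(x,c)$ it has the form $S^{v_i}(1+\phi_i)$ on $\gamma$, with $|\phi_i|\le1/(2a)$.

By \eqref{eq:trace} and Cauchy's theorem, the integral of $z^l(H_i(z,w)-H_i(z,Q))\,dz$ over $\gamma$ vanishes for $l\ge0$. So, for $n=v_i+la$, the coefficients of $S^{-n}$ in $g$ and in $-\phi_ig$ agree. These $n$ exhaust $\Gamma$. Therefore the part of the Fourier series of $g$ with exponents in $-\Gamma$ has norm at most
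\[
\sum_i\|\phi_ig\|\le\|g\|/2 .
\]
By \eqref{eq:g}, the remaining part has norm $O(|G|+\sum_{n\text{ a gap}}|A_n|)$. This proves the estimate, and the sufficiency of the equations. Conversely, if $w$ extends, so does $\Psi$. Then $\Psi_-=0$ and $\Psi_+'=wP'$, so $G=0$.
\end{proof}

\subsection{Linear terms of the equations}
Let $\ell_{j,m}\colon T\to\C$ be the differential of $t_{j,m}$ at $0$. Trivialize $\omega_X$ by $dz\wedge dw$. Up to a sign, a section $v\in T$ becomes the local section
\[
(\partial_vw)\,dz=d\Big(\sum_m\ell_{j,m}(v)S^m\Big)
\]
of $\omega_D$. It lies in $H^0(\M)$ if and only if these forms have no poles.

\begin{lem}\label{lem:linear}
The space $H^0(\M)$ is the common kernel of the $\delta$ forms $\ell_{j,-n}$, where $n$ runs over the gaps at $p_j$.
\end{lem}
\begin{proof}
Suppose that the above form has a pole of order $n+1$. Its product with any function on $D$ has residue zero, by Rosenlicht's description of $\omega_D$. So no function has order $n$. Thus $n$ is a gap, and $\ell_{j,-n}(v)\neq0$.
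\end{proof}

\section{Deformation of singular curves}

\subsection{The deformation space}\label{subsec:V}
From now on, $c=(c^{(1)},\dots,c^{(e)})\in\C^{\deg Z}$. Let $\V$ be the reduced germ in $H\times\C^{\deg Z}$ defined by
\[
G_j=0,\qquad A_{j,n}=0\quad(n\text{ a gap at }p_j),\qquad j=1,\dots,e .
\]
Given $(x,c)\in\V$, cut $D_x$ along the contours $\gamma_j$, and glue in the discs parameterized by $(P_j,Q_j)$. By Lemma \ref{lem:local}, this gives a deformation of $\varphi$ over $\V$.

Every deformation $\varphi_t$ over a small disc comes from an arc in $\V$. Indeed, the images form a divisor which is flat over the disc and has central fiber $D$. This gives an arc $x(t)$ in $H$. Since $P$ is a versal unfolding of $s^a$, there is a coordinate on the fibers near $p_j$ in which $z\circ\varphi_t$ has the form $P_j(s)$. This gives $c(t)$. For small $t$, the function $w\circ\varphi_t$ provides the extension in Lemma \ref{lem:local}.

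The projection $\V\to H$ is injective. To see this, let $(x,c)$ and $(x,\tilde c)$ lie in $\V$. The two discs at $p_j$ normalize the same part of $D_x$. The resulting isomorphism agrees along $\gamma_j$ with $S_{\tilde c}^{-1}\circ S_c$. So it extends to an automorphism of $\mathbb P^1$ of the form $s+O(1/s)$. This is the identity, and $c=\tilde c$.

Thus a non-trivial deformation has $x(t)=t^m\sigma+O(t^{m+1})$ for some $m\geq1$ and $0\ne\sigma\in T$. We call $\sigma$ its \emph{leading term}.

\begin{lem}\label{lem:leading}
If a non-trivial deformation has ramification at least $\nu_j$ near $p_j$ for all small $t\ne0$, then its leading term lies in $H^0(\M(-\sum\nu_jp_j))$.
\end{lem}
\begin{proof}
Differentiate $Q=w(S,x(t))$ in $t$, keeping $s$ fixed. On $\gamma$ we obtain
\[
(P'\dot Q-Q'\dot P)\,ds=(\partial_{\dot x}w)\,dz
=mt^{m-1}\big((\partial_\sigma w)\,dz+O(t)\big).
\]
The left side is holomorphic in the disc and vanishes on the ramification divisor of $\varphi_t$. Divide by $mt^{m-1}$ and let $t\to0$. By the maximum principle, the form attached to $\sigma$ has no pole. By Hurwitz's theorem, it vanishes to order at least $\nu_j$ at $p_j$.
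\end{proof}

\subsection{Main theorem}
The ramification near $p_j$ is the corank of multiplication by $Q_j'$ on $\C[s]/(P_j')$. It is at most $a_j-1$. On an irreducible component $V$ of $\V$, it takes its least value $\nu_j(V)$ on a dense Zariski open subset. The following is the precise form of our main theorem.

\begin{thm}\label{thm:main}
Let $V$ be any irreducible component of $\V$, and put
\[
W=H^0\Big(\M\big(-\sum\nu_j(V)p_j\big)\Big).
\]
Then every linear projection of $T$ onto $W$ induces a finite map $V\to W$, and
\[
h^0(\M)-\varepsilon\le\dim V\le\dim W .
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:H}, the germ $\V$ is defined in $T\times\C^{\deg Z}$ by $h^1(\N_D)-r+\delta+\deg Z$ equations. So \eqref{eq:chi} and \eqref{eq:delta} give
\[
\dim V\ge\chi(\N_D)+r-\delta=h^0(\M)-\varepsilon .
\]
By Lemma \ref{lem:leading}, the leading term of a non-constant arc in $V$ is a non-zero element of $W$. So the fiber of $V\to W$ over $0$ contains no such arc, and the map is finite.
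\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take any component $V$, and put $E=(a_j-1)p_j$. If $\nu_j(V)=a_j-1$, then Theorem \ref{thm:main} and the Riemann--Roch theorem give
\[
\chi(\M)+r\le h^0(\M(-E))=\chi(\M)-(a_j-1)+h^0(\varphi^*\omega_X(E)).
\]
This is the negation of $\mathrm{(D')}$. Hence $\nu_j(V)<a_j-1$ for every $j\in J$. In particular, $V$ is not a point. Take an arc through the origin of $V$ whose other points have ramification $\nu_j(V)$ near every $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Since $\varepsilon=0$, every component $V$ has dimension $h^0(\M)$, and $W=H^0(\M)$. A non-zero section of $\M$ either vanishes on $Z$, or has order less than $a_j-1$ at some $p_j$. This proves (1).

The finite map $V\to H^0(\M)$ is surjective on germs. So the preimage of a line $\C\sigma$ contains a non-constant arc. Its leading term is a non-zero multiple of $\sigma$, and we can rescale $t$. The rest of (2) is Lemma \ref{lem:leading}.
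\end{proof}

\subsection{Comparison with the condition (T)}
\begin{prop}\label{prop:compare}
If the equations $(\star_\eta)$ of \cite[Section 3.4]{N2} have a solution $(\tilde c^{(j)})$ satisfying {\rm(T)}, then {\rm(D)} holds at every $p_j$.
\end{prop}
\begin{proof}
Suppose that (D) fails at $p_j$, and omit the index. For each $1\le m<a$, there is then a section $\eta$ of $\varphi^*\omega_X(Z)$ whose only polar term is $s^{-m}$ at $p_j$. The left side of $(\star_\eta)$ is linear on each graded piece of the filtration in \cite[Section 3.3]{N2}, and the basis used there is adapted to this filtration. So $(\star_\eta)$ holds for these sections too.

It follows that $F_{b,n}(\tilde c)=0$ for $1\le n<a$. Equivalently, the coefficients $f^{(b)}_{b+n}$ of $s^{-n}$ in $S^b$ vanish at $\tilde c$ for $1\le n<a$. The condition (T) implies $\tilde c\ne0$. For $a=2$ this is a contradiction, since $f^{(b)}_{b+1}$ is a non-zero monomial. For $a>2$, the correction terms in the definition of (T) vanish. Then (T) makes $\tilde c$ an isolated common zero of the $f^{(b)}_{b+n}$. This contradicts their weighted homogeneity.
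\end{proof}

\section{Deformation to immersions}
In this section $\varphi$ is semiregular, $e\geq1$, and $\sigma$ is as in Theorem \ref{thm:3}. Thus $\ell_{j,m}(\sigma)=0$ for $m<k_j$, and $\ell_{j,k_j}(\sigma)\neq0$.

\subsection{A criterion in terms of residues}
We have $r\le h^0(\omega_X|_D)\le h^0(\varphi^*\omega_X)=r$. So $H$ fills the germ of $T$ by Lemma \ref{lem:H}, and $\dim T=h^0(\M)+\delta$. Fix a projection $\pi\colon T\to H^0(\M)$. By Lemma \ref{lem:linear} and the implicit function theorem, the equations
\[
\pi(x)=u\sigma,\qquad A_{j,n}(x,c)=0\quad(n\text{ a gap at }p_j)
\]
have a unique small solution $x=x(u,c)$, where $u\in\C$. Substituting it gives a map $G=(G_j)$ from $\C\times\C^{\deg Z}$ to $\C^{\deg Z}$. By Theorem \ref{thm:main}, the map $(u,G)$ is finite. Each branch of the curve $G=0$, suitably parameterized, is a deformation with leading term $\sigma$.

Consider the algebra $\mathcal E_c=\prod_j\C[s]/(P_j')$, with its monomial basis. We regard $G$ and $Q'=(Q_j')$ as elements of it. We identify a variation $\dot c$ with $(\dot P_j)\in\mathcal E_c$. For $y\in\mathcal E_c$, let $m_y$ be multiplication by $y$. A point of $G=0$ is an immersion if and only if $\det m_{Q'}\ne0$.

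\begin{lem}\label{lem:der}
We have $\partial_cG=m_{Q'}+O(|G|)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:local}, $w-Q$ and $\Psi_-$ are $O(|G|)$ in $L^2(\gamma)$ at each $p_j$. First vary $c$, keeping $x$ and $s$ fixed. Then $\dot\Psi=w\dot P$. By Cauchy's formula, away from $\gamma$ we have
\[
\dot\Psi_+=Q\dot P+O(|G|),\qquad \dot\Psi_-=O(|G|).
\]
So $\dot A_{j,n}=O(|G|)$, and therefore $\partial_cx=O(|G|)$. Hence the formula for $\dot\Psi_+$ remains true when $x=x(u,c)$ also varies. Differentiating \eqref{eq:div} gives
\[
Q'\dot P+Q\dot P'+O(|G|)=\dot QP'+Q\dot P'+\dot G .
\]
Now reduce modulo $P'$.
\end{proof}

We recall two facts on residues \cite[Chapter 5]{GH}. Let $h(u,c)$ be holomorphic. The sum of $h/\det\partial_cG$ over the regular fibers of $(u,G)$ extends holomorphically to the target. Its value at the origin is the Grothendieck residue of $h(0,c)\,dc$ with respect to $G(0,c)$. Moreover, the residue pairing on $\C\{c\}/(G(0,c))$ is non-degenerate.

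\begin{prop}\label{prop:res}
Put $f=\det m_{\partial_uG}$. If no branch of $G=0$ contains an immersion, then $f(0,c)^2$ lies in the ideal $(G(0,c))$.
\end{prop}
\begin{proof}
Let $\Delta(u,g)=0$ be a hypersurface containing the branch locus of $(u,G)$. Write $\Delta(u,\tau v)=\tau^l\Delta_1(u,\tau,v)$, where $\Delta_1(u,0,v)$ is not identically zero. For every small $u_0\ne0$, there is a vector $v_0$ with $\Delta_1(u_0,0,v_0)\ne0$.

Near $(u_0,0,v_0)$, the solutions of $G(u,c)=\tau v$ form a finite covering branched only along $\tau=0$. So each solution $c$ is a holomorphic function of $(u,\tau^{1/n},v)$ for some $n$. At $\tau=0$ it lies in the finite set $\{G(u,\cdot)=0\}$, and so it is independent of $v$. Hence, as $\tau\to0$, the derivative $\partial_uc$ is bounded and $\partial_vc$ tends to $0$.

Put $K=\partial_cG$. Differentiating $G(u,c)=\tau v$ gives
\[
\tau K^{-1}=\partial_vc\to0,\qquad \partial_uG=-K\partial_uc .
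\]
By Lemma \ref{lem:der}, $m_{Q'}=K+O(\tau)=K(1+o(1))$. So $\partial_uG=Q'y$ for a bounded element $y\in\mathcal E_c$, and
\[
f=\det m_{Q'}\cdot\det m_y=O(|\det K|).
\]
By assumption $\det m_{Q'}$ vanishes on $G=0$, so $\det K\to0$. Thus $hf^2/\det K\to0$ along every solution, for every holomorphic $h$. The sum over the fibers therefore vanishes at $(u_0,0)$, and by continuity at the origin. So $(hf^2)(0,c)$ has residue zero for all $h$. Non-degeneracy of the pairing gives the claim.
\end{proof}

\subsection{The resultants $\rho_k$}
For a polynomial $P$ of degree $a$, let $\rho_k$ be the determinant of multiplication by $R_k'$ modulo $P'$. It is a homogeneous polynomial in $c$ of weight $(a-1)(k-1)$. Its definition is invariant under translation of $s$, so we can evaluate it on any monic $P$.

\begin{lem}\label{lem:rho}
Let $P=s^{\alpha_1}(s-1)^{\alpha_2}$, with $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2=a$. Work over a field of characteristic zero or greater than $\max(a,k+1)$. If $\kappa=k\alpha_2/a$ is none of $0,1,\dots,k$ in this field, then $\rho_k\ne0$ at $P$.
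\end{lem}
\begin{proof}
The roots of $P'$ are among $0$, $1$ and $\theta=\alpha_1/a$. We have $S^k=s^k(1-1/s)^\kappa$. Expanding in $s$, and then in $s-1$, gives
\[
R_k'(0)=\pm\binom{\kappa}{k-1}\ne0,\qquad R_k'(1)=\binom{k-\kappa}{k-1}\ne0 .
\]
The operator $s(s-1)\frac d{ds}-k(s-\theta)$ annihilates $S^k$. Taking polynomial parts, we find
\[
s(s-1)R_k'-k(s-\theta)R_k=\pm(k+1)\binom\kappa{k+1}\ne0 .
\]
So $R_k'(\theta)\neq0$ as well.
\end{proof}

Taking $\alpha_2=1$, we see that $\rho_k$ is a non-zero polynomial over $\C$ whenever $a\nmid k$.

\subsection{Proof of Theorem \ref{thm:3} (1)}
Let $\mathfrak a\subset\C\{c\}$ be the ideal generated by the monomials in $c^{(j)}$ of weight greater than $b_j$, for all $j$. Recall that $t_{j,m}(0)=0$ for $m<a_j+b_j$. So, at $x=0$, the functions $A_{j,n}$ and the coefficients of $G_j$ lie in $\mathfrak a$. It follows that $x(0,c)\equiv0$ modulo $\mathfrak a$, and that $(G(0,c))\subset\mathfrak a$. By Proposition \ref{prop:res}, it suffices to prove $f(0,c)^2\notin\mathfrak a$.

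Divide the weights of the variables at $p_j$ by $k_j$, and call the resulting grading the degree. Modulo $\mathfrak a$, the vector $\partial_ux(0,c)$ is the solution $v$ of the invertible linear system
\[
\pi(v)=\sigma,\qquad \ell_{j,-n}(v)+\sum_{m>0}F_{m,n}(c^{(j)})\ell_{j,m}(v)=0\quad(n\text{ a gap at }p_j).
\]
Substituting $\sigma$ for $v$ leaves errors of degree at least $(k_j+1)/k_j$. So all the terms of $v-\sigma$ have degree greater than $1$. Modulo $\mathfrak a$ and $P_j'$, we obtain
\[
\partial_uG_j(0,c)\equiv\sum_{m>0}\ell_{j,m}(v)R'_m
=\ell_{j,k_j}(\sigma)R_{k_j}'+(\text{terms of higher degree}),
\]
because $R_{k_j}'$ has degree $(k_j-1)/k_j<1$. The polynomials $P_j'$ are homogeneous. Hence, modulo $\mathfrak a$ and up to a non-zero constant,
\[
f(0,c)^2\equiv\prod_j\rho_{k_j}(c^{(j)})^2+(\text{terms of higher degree}).
\]
The product is non-zero by Lemma \ref{lem:rho}. Each of its monomials has weight $2(a_j-1)(k_j-1)\le b_j$ in $c^{(j)}$, for every $j$. Since $\mathfrak a$ is a monomial ideal, $f(0,c)^2\notin\mathfrak a$. \qed

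\subsection{The leading equations modulo a prime}
Fix coprime integers $a<b$ and an integer $1\le k<a$. Put
\[
\Psi^0=\frac a{a+b}R_{a+b}-\frac{a\lambda}kR_k,\qquad Q=R_b .
\]
Then $(\Psi^0)'=((S^b-\lambda S^{k-a})P')_+=QP'+G^0$, where
\[
G^0(c,\lambda)=\big(((S^b)_--\lambda S^{k-a})P'\big)_+ .
\]
So the $a-1$ equations $G^0=0$ mean that
\begin{equation}\label{eq:Q}
Q=S^b-\lambda S^{k-a}+O(s^{-a}).
\end{equation}
Apply $aP\frac d{ds}-bP'$ to \eqref{eq:Q} and take polynomial parts. This gives
\begin{equation}\label{eq:euler}
aPQ'-bP'Q=\frac{a(a+b-k)}k\lambda R_k' .
\end{equation}
At a solution, a variation of $c$ gives $\dot\Psi^0=((S^b-\lambda S^{k-a})\dot P)_+=Q\dot P$. So $\partial_cG^0=m_{Q'}$, as in Lemma \ref{lem:der}.

Call a solution \emph{good} if $\lambda\rho_k\ne0$. At a good solution, \eqref{eq:euler} shows that $P'$ and $Q'$ are coprime, so $\partial_cG^0$ is invertible. All of this remains valid in characteristic greater than $a+b$. The existence of good solutions plays the role of the condition (G) of \cite{N2}.

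\begin{prop}\label{prop:prime}
Suppose that $a=\alpha_1+\alpha_2$ and $b=\beta_1+\beta_2$, with positive integers such that $\alpha_2<a/4$, $\beta_1<b/4$, and $q=\alpha_1\beta_2-\alpha_2\beta_1$ is prime. Then there is a good complex solution for every $1\le k<a$.
\end{prop}
\begin{proof}
We have $a\ge5$ and
\[
q=b\alpha_1-a\beta_1=a\beta_2-b\alpha_2>ab/2>a+b .
\]
Let $Y$ be the scheme $G^0=0$ in the affine $a$-space over $\mathbb Z_{(q)}$ with coordinates $(c,\lambda)$. Let $y_0$ be the $\mathbb F_q$-point of this space given by $\lambda=0$ and, up to translation, $P=s^{\alpha_1}(s-1)^{\alpha_2}$. Since $b\alpha_2/a\equiv\beta_2$ modulo $q$, at $y_0$ we have
\[
S^b=s^{\beta_1}(s-1)^{\beta_2}+O(s^{b-q}).
\]
So $y_0\in Y$, by \eqref{eq:Q}.

First we show that $\rho_k(y_0)\ne0$. By Lemma \ref{lem:rho}, it suffices to check that $q\nmid k\alpha_2-ia$ for $0\le i\le k$. This integer lies in $[-k\alpha_1,k\alpha_2]\subset(-2q,q)$. Also $\gcd(a,\alpha_2)=1$, since it divides $q$. So the value $0$ would force $a\mid k$, which is false. The value $-q$ would force $a\mid b-k$. Then $k<b/2$ and $k\alpha_1<q$, again a contradiction.

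Next we show that $Y_{\mathbb F_q}$ has dimension at most $1$ at $y_0$. Near $y_0$, the points with $\lambda\ne0$ are good, so this part is smooth of dimension $1$ if it is non-empty. Consider the generic point of a component through $y_0$ on which $\lambda=0$. By \eqref{eq:euler}, the multiplicities $(m,n)$ in $(P,Q)$ of any root of $PQ$ lie in the lattice
\[
\Lambda=\{(m,n)\in\mathbb Z^2: bm\equiv an \bmod q\}.
\]
This lattice has index $q$, so $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ form a basis of it. The linear form
\[
\big((\beta_2-\beta_1)m+(\alpha_1-\alpha_2)n\big)/q
\]
has positive coefficients and takes the value $1$ on both basis vectors. So neither of them is a sum of two non-zero vectors of $\Lambda$ with non-negative entries. Each root specializes to one of the two roots at $y_0$, and multiplicities add. Thus $PQ$ has exactly two distinct roots. Since the roots of $P$ sum to zero, $P$ depends on at most one parameter, as claimed.

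The local ring of $Y$ at $y_0$ has dimension at least $(a+1)-(a-1)=2$. So $q$ is not nilpotent in it, and some point of characteristic zero specializes to $y_0$. At this point $\rho_k\neq0$ and $c\ne0$. If $\lambda=0$ there, then \eqref{eq:euler} gives $P^b=Q^a$. As $\gcd(a,b)=1$, this forces $P=s^a$, contrary to $c\neq0$. So the point is good, and the Nullstellensatz gives a good complex point.
\end{proof}

\begin{lem}\label{lem:prime}
There is a constant $a_0$ such that the assumption of Proposition \ref{prop:prime} holds for all coprime pairs with $a_0\le a<b\le2a^2$.
\end{lem}
\begin{proof}
We use Vinogradov's estimate \cite[Chapter 25]{Da}. For $\gcd(l,m)=1$, with the sum taken over primes, it states that
\[
\sum_{q\le N}(\log q)\exp(2\pi i\,lq/m)\ll\big(Nm^{-1/2}+N^{4/5}+N^{1/2}m^{1/2}\big)(\log N)^4 .
\]
Let $\bar b$ be an inverse of $b$ modulo $a$. For a fixed integer $h\neq0$, the denominator of $h\bar b/a$ lies between $a/|h|$ and $a$. Since $a^2\le ab\le2a^3$, the corresponding sums with $N=0.7ab$ and $N=0.8ab$ are $o(ab)$ as $a\to\infty$, uniformly in $b$.

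By the prime number theorem and Weyl's criterion, the numbers $q\bar b/a$, for primes $q\in(0.7ab,0.8ab)$, become equidistributed modulo $1$. So, for large $a$, there are such a prime $q$ and an integer $\alpha_1\in(0.8a,0.9a)$ with $b\alpha_1\equiv q$ modulo $a$. Then $\beta_1=(b\alpha_1-q)/a$ is an integer in $(0,0.2b)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3} (2)}
Let $\Sigma$ consist of the pairs with $a<a_0$ and $a<b\le2a^2$. If $b>2a^2$, part (1) applies. Otherwise, Lemma \ref{lem:prime} and Proposition \ref{prop:prime} give a good solution. By homogeneity, there is one for every $\lambda\neq0$.

Put $u=\tau^{a+b-k}$, $c_i^{(j)}=\tau^i\tilde c_i^{(j)}$ and $s=\tau\tilde s$. Since $2k\le a+b$, we have $u^2=O(\tau^{a+b})$. Counting weights gives $A_{j,n}(u\sigma,c)=O(\tau^{a+b})$. Hence $x(u,c)=u\sigma+O(\tau^{a+b})$. At $p_j$ it follows that
\[
\tau^{-a-b}\Psi_+=\frac a{a+b}R_{a+b}+\ell_{j,k}(\sigma)R_k+O(\tau),
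\]
where the right side is evaluated at $(\tilde s,\tilde c^{(j)})$.

So $\tau^{1-a-b}G_j$ and $\tau^{-b}Q_j$ are holomorphic in $(\tau,\tilde s,\tilde c)$. At $\tau=0$ they equal $G^0(\tilde c^{(j)},\lambda_j)$ and $R_b$, where $\lambda_j=-k\ell_{j,k}(\sigma)/a\neq0$. Take a good solution for each $\lambda_j$. By the implicit function theorem, these extend to a solution $\tilde c(\tau)$ of $G=0$. For small $\tau\ne0$, the functions $P_j'$ and $Q_j'$ still have no common zero. So these maps are immersions. \qed

\section{Deformation of an ordinary cusp}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Take $n\ge2$ with $2n>N$. Let $F=0$ be a smooth plane curve of degree $3n$. Let $y=0$ be a line which is simply tangent to it at one point and transversal to it elsewhere. In the total space of $\OO_{\mathbb P^2}(n)$, consider the surfaces
\[
X_\lambda\colon\quad \xi^3+\lambda y^{2n}\xi+F=0 .
\]
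They are smooth for small $\lambda$, and their canonical sheaf $\OO(2n-3)$ is ample. The curve $D=\{y=0\}$ is integral, and its only singularity is one ordinary cusp. The subscheme $y^{2n}=0$ does not depend on $\lambda$. We compare $X_0$ with $X_\lambda$ for a small $\lambda\ne0$.

The direct image of $\OO_{X_\lambda}$ on $\mathbb P^2$ is $\OO\oplus\OO(-n)\oplus\OO(-2n)$. So $H^1(X_\lambda,\OO(m))=0$ for all $m$, and the curves near $D$ are the preimages of lines. In particular, $\N_D$ is globally generated and $h^0(\N_D)=2$. The sections of $\M$ are the sections of $\N_D$ vanishing at the cusp, so $h^0(\M)=1$. By \eqref{eq:delta} and duality, $h^0(\varphi^*\omega_{X_\lambda})=h^0(\omega_{X_\lambda}|_D)$. Since $H^1(\omega_{X_\lambda}(-1))=0$, the normalization map $\varphi$ is semiregular. It deforms by Theorem \ref{thm:2}.

Use affine coordinates $(x,y)$ centered at the point of tangency. There we have $F=F_x=0$, $F_y\ne0$ and $F_{xx}\ne0$. The space $H^0(\M)$ is spanned by the section $x$ of $\N_D$. It has order $3$ on the normalization, and the conductor has order $2$. So it vanishes at the cusp as a section of $\M$, and (D) fails.

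The image of a nearby map is the preimage of a line $y=\mu x+\nu$, and it has one singular point, near the cusp. On $X_0$ this line must be tangent to $F=0$. The singularity is then $\xi^3=(x-x_0)^2\cdot(\text{unit})$, which is again a cusp.

Now let $\lambda\ne0$, and put
\[
g(x,\xi)=\xi^3+\lambda y^{2n}\xi+F(x,y),\qquad y=\mu x+\nu .
\]
At a singular point we have $3\xi^2=-\lambda y^{2n}$. Also
\[
g_{\xi\xi}=6\xi,\qquad g_{x\xi}=2n\lambda\mu y^{2n-1},
\]
and $g_{xx}$ is bounded away from $0$. If the point is not a node, the Hessian vanishes, so $\xi=O(y^{4n-2})$. For small $y$, the two relations force $y=\xi=0$. Then $F(x,0)=0$ gives $x=0$, and so $\nu=0$. Finally, $g_x=\mu F_y=0$ gives $\mu=0$. Thus every nearby singular curve other than $D$ is nodal.
\end{proof}

On $X_0$ we have $(a,b,k)=(2,3,2)$. So the assumption $a_j\nmid k_j$ cannot be dropped from Theorem \ref{thm:3} (1).

\end{document}
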